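\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Vx}{Vert}
\DeclareMathOperator{\Ed}{Edge}

\begin{document}

\title{Treeability from compact and integrable families of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Tserunyan and Tucker-Drob proved that treeability of countable Borel equivalence relations passes to finite index extensions, by merging finitely many trees on each class. We merge infinite families. If each class carries a random tree with finite expected distances, then the relation is treeable almost everywhere, for every Borel probability measure. If each class carries a compact set of trees, then the relation is Borel treeable. We also extend the finite index theorem from treeings to actions on trees with arbitrary stabilizers.
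\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the following question.

\begin{question}
Suppose that each class of a countable Borel equivalence relation carries a family of trees, none of them preferred. How large may the families be, if one is still to obtain a single tree on each class?
\end{question}

Chen--Tserunyan--Tucker-Drob \cite{CTT} merged \emph{finite} families. This solved a problem of Jackson--Kechris--Louveau \cite[6.4(B)]{JKL}: if $F\subseteq E$ are countable Borel equivalence relations, $F$ is treeable, and each $E$-class contains finitely many $F$-classes, then $E$ is treeable. To see the finite family, let $\{\gamma_k\}$ be a countable group generating $E$. For each $F$-class $A$ in an $E$-class $C$, extend the tree on $A$ to a tree $T_A$ on $C$, by joining each $y\in C\setminus A$ to the first $\gamma_ky$ that lies in $A$.

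We replace finiteness by a first moment condition. A \defn{random treeing} of $E$ assigns to each class $C$ a probability measure $\nu_C$ on the set of trees with vertex set $C$, so that the probability of containing a given finite list of edges is a Borel function of the list. It is \defn{integrable} if $\int d_T(x,y)\,d\nu_C(T)<\infty$ for all $C$ and all $x,y\in C$. No uniform bound is required, and the trees need not be locally finite.

\begin{theorem}[Theorem \ref{thm:integrable}]\label{intro:integrable}
Let $E$ be a countable Borel equivalence relation on $X$ with an integrable random treeing. Then for every Borel probability measure $\mu$ on $X$, the restriction of $E$ to some invariant $\mu$-conull Borel set is treeable.
\end{theorem}

The measure $\mu$ need not be invariant. For compact families, no null set is lost, and no measure on the family is needed.

\begin{theorem}[Theorem \ref{thm:compact}]\label{intro:compact}
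Let $E$ be a countable Borel equivalence relation, and let $J$ be a Borel map assigning to each $(x,y)\in E$ a finite set $J(x,y)\subseteq[x]_E$. Suppose that each class carries at least one tree in which, for all $x,y$, the geodesic from $x$ to $y$ lies in $J(x,y)$. Then $E$ is Borel treeable.
\end{theorem}

The trees in this hypothesis need not be chosen in any definable way. The theorem of \cite{CTT} is the case where $J(x,y)$ is the union of the finitely many $T_A$-geodesics. Its measured version is the case of Theorem \ref{intro:integrable} where $\nu_C$ is uniform on the $T_A$. The converses of both theorems are immediate (the first modulo null sets), so each characterizes treeability. We have not been able to decide whether the null set in Theorem \ref{intro:integrable} can be removed; see Question \ref{q:borel}.

Our method also applies to splittings in the sense of Bass--Serre theory \cite{Alv}. Call two Borel actions of a relation on fields of oriented trees \defn{equivalent} if there are equivariant Borel maps between their vertex sets in both directions. This is the analogue of lying in one deformation space \cite{GL}.

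\begin{theorem}[Theorem \ref{thm:split}]\label{intro:split}
Let $F\subseteq E$ be countable Borel equivalence relations with $F$ of finite index, and let $T$ be an oriented $F$-tree. Then $T$ is equivalent to the restriction of an oriented $E$-tree if and only if there is a Borel choice of maps $\Vx(T_A)\to\Vx(T_B)$, for all $F$-classes $A,B$ in a common $E$-class.
\end{theorem}

Nothing is assumed about edge or vertex stabilizers. When $T$ is a treeing the maps always exist, and we again recover \cite{CTT}.

\subsection{Cuts, almost equality and dimension}

Trees on equivalence classes are built from cuts in \cite{CPTT}, which treats quasi-trees and median graphs with finite hyperplanes, and from cohomological data on graphs of bounded degree in \cite{Ish}. Pichot \cite{Pic} proposed attacking the finite index problem through the almost stability theorem of Dicks--Dunwoody \cite{DD}.

Our combinatorial tool, Theorem \ref{thm:anchor}, is a functorial statement of almost stability type. For a group action, its hypothesis is the fixed point condition of Kropholler's conjecture, and the corners in its proof go back to Kropholler \cite{Kro}. Hagen--Touikan \cite{HT} treat cocompact actions under this condition. The recent preprint \cite{BR} on the conjecture also discards corners in order to reach compact hyperplanes. We need a Borel construction with no finite generation assumption, so we give a full proof; we make no claim to its consequences for groups. The proof uses the thin cuts of Dunwoody \cite{DD,Dun}, the crossing count of Kr\"on \cite{Kron}, and a gluing scheme modelled on \cite[\S5]{CTT}.

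The difficulty in Theorem \ref{intro:integrable} is that two points may be separated by uncountably many cuts of the random tree. We must select cuts without using the randomness, few enough that any two points are separated by finitely many, and yet enough to leave only hyperfinite stabilizers. We do so by counting von Neumann dimension, in the spirit of Linnell's accessibility theorem \cite{Lin}. Integrability was earlier used to compare a group with a free group by Bowen \cite{Bow}, under an accessibility hypothesis.

\subsection{Proof outline}

\begin{enumerate}
\item From a system of cuts, each crossing finitely many others, we build a canonical tree (Section \ref{sec:orient}).
\item If each cut comes with a base point, we remove the restriction on crossings by repeatedly adjoining corners (Section \ref{sec:corner}).
\item A compact family of trees yields such a system of cuts directly (Section \ref{sec:compact}).
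\item For an integrable family, we give each cut a capacity. The random tree bounds the codimension of the span of the cuts of small capacity. A greedy selection then finds a spanning system of finite total capacity, and the associated tree has hyperfinite stabilizers (Section \ref{sec:integrable}).
\end{enumerate}

\subsection{Canonical constructions}

Sections \ref{sec:orient} and \ref{sec:corner} deal with a single structure. A construction is \defn{canonical} if it is functorial under isomorphisms of its inputs and, for countable inputs, Borel in parameters. Such a construction can be performed on all classes of a countable Borel equivalence relation at once. In contrast to \cite{CTT}, we use no auxiliary linear order or coloring in building the tree.

\section{Preliminaries}

\subsection{Cuts}

We write $\neg A$ for the complement of $A$ in an ambient set. The \defn{corners} of $A,B$ are the four intersections of $A$ or $\neg A$ with $B$ or $\neg B$. The sets \defn{cross} if no corner is empty. A family of sets is \defn{discrete} if any two points are separated by only finitely many members. In a connected graph, $\delta A$ is the set of edges between $A$ and $\neg A$, and $A$ is \defn{tight} if $A$ and $\neg A$ are nonempty and connected. We use two standard facts.

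\begin{itemize}
\item[(C1)] \cite[II.1]{DD} Let $\mathcal N$ be a discrete set of nonempty proper subsets of $N\ne\emptyset$, closed under complement, no two of which cross. Then there are a tree $S$ and a map $N\to\Vx(S)$ such that preimage is a bijection from the sides of edges of $S$ onto $\mathcal N$.
\item[(C2)] \cite[Proposition 4.1]{TW} In a connected graph, each edge lies in $\delta A$ for only finitely many tight $A$ with $|\delta A|\le m$. Hence these sets form a discrete family.
\end{itemize}

\subsection{Countable Borel equivalence relations}

Let $E$ be a countable Borel equivalence relation on a standard Borel space $X$, generated by a countable group $\{\gamma_k\}$ of Borel automorphisms. It is \defn{treeable} if its classes are the components of an acyclic Borel graph. Smooth and hyperfinite relations are treeable, and treeability passes to restrictions to Borel sets \cite[\S3]{JKL}.

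An \defn{$E$-set} is a standard Borel space with a countable-to-one Borel map to $X$ and a Borel action of $E$ identifying the fibers over equivalent points. We view it as one countable set for each class. Maps between $E$-sets are always Borel and equivariant. An \defn{$E$-tree} $S=(S_C)$ is defined likewise.

Suppose that an $E$-tree comes with maps $C\to\Vx(S_C)$ and $\Ed(S_C)\to C$. The oriented edges of all the $S_C$ then form a standard Borel space: represent each in the fiber over its image point. Let $X'$ be the disjoint union of this space with $X$, and let $p:X'\to X$ be the natural map. Each element of $X'$ \defn{sits} at a vertex: a point of $X$ at its image, and an oriented edge at its origin. Let $R_S$ be the relation on $X'$ of sitting at the same vertex.

\begin{lemma}\label{lem:treeing}
If $R_S$ is treeable, then so is $E$. In particular, $E$ is treeable if there is also a map $\Vx(S_C)\to C$.
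\end{lemma}

\begin{proof}
Take a treeing of $R_S$ and join each oriented edge to its reverse. This replaces each vertex of $S_C$ by a tree, so it is a treeing of $p^{-1}(E)$, whose restriction to $X$ is $E$. A map $\Vx(S_C)\to C$ gives a countable-to-one $R_S$-invariant Borel function on $X'$, which makes $R_S$ smooth.
\end{proof}

\subsection{Measures}

A quasi-invariant probability measure $\mu$ has a Borel cocycle $\rho:E\to(0,\infty)$ satisfying the mass transport identity
\begin{equation}\label{eq:mtp}
\int\sum_{y\in[x]_E}f(x,y)\,d\mu(x)=\int\sum_{y\in[x]_E}f(y,x)\rho(y,x)\,d\mu(x)\qquad(f\ge0).
\end{equation}
The \defn{Maharam extension} $E^*$ on $X^*=X\times(0,\infty)$ relates $(x,t)$ to $(y,t\rho(x,y))$ for $y\in[x]_E$. It preserves the product $\mu^*$ of $\mu$ with Lebesgue measure. We identify each $E^*$-class with the $E$-class below it. The following facts hold modulo null sets.

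\begin{itemize}
\item[(M1)] Amenable relations are hyperfinite, and so are increasing unions of hyperfinite relations \cite{CFW}. Hence a relation is hyperfinite if its Maharam extension is: average Reiter functions over $t\in[1/L,L]$ against $dt/t$.
\item[(M2)] \cite{Kai} Suppose that a Borel graph of bounded degree preserves a finite measure and is not hyperfinite. Then there are $\varepsilon>0$ and a non-null Borel set $U$ such that each finite $P\subseteq U$ is joined to $U\setminus P$ by at least $\varepsilon|P|$ edges.
\end{itemize}

\section{Trees over sets of orientations}\label{sec:orient}

In this section and the next, fix a set $W$ and an \defn{almost equality class} $V\subseteq\Omega:=2^W$, that is, the collection of all sets having finite symmetric difference with a given one. Fix also a map $a:W\to V$, called the \defn{anchor}. A \defn{label} is a nonempty finite set $L\subseteq W$; put $a(L):=\bigcap_{w\in L}a(w)\in V$.

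\begin{definition}
A \defn{tree over} a set $Y$ is a tree $S$ with $Y\subseteq\Vx(S)$, together with a label on each edge and on each vertex outside $Y$, and a map $\pi:V\to\Vx(S)$, called the \defn{pointer}.
\end{definition}

\begin{theorem}\label{thm:anchor}
From $(W,V,a)$ one can canonically construct a tree over $V$.
\end{theorem}

The proof is completed in Section \ref{sec:corner}. It uses three operations.

\emph{Centering.} It suffices to give a pointer whose values are nonempty finite sets of vertices. Indeed, subdivide every edge, passing on its label, and take the center of the finite subtree spanned by each value.

\emph{Substitution.} Let $S$ be a tree over $Y$, and for each $y\in Y$ let $S_y$ be a tree over $Y_y$ with pointer $\pi_y$. Replace $y$ by $S_y$, attaching an edge at $y$ with label $L$ to $\pi_y(a(L))$. When $\pi(x)=y$, let $x$ point to $\pi_y(x)$ instead. The result is a tree over $\bigsqcup_yY_y$ containing each $S_y$.

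\emph{Limits.} Suppose that $Y\neq\emptyset$ has a sequence of coarser and coarser partitions, any two points eventually lying in one part. Suppose that each part has a tree over it, containing the trees over the preceding parts inside it. The direct limit is then a tree over $Y$, once a pointer is supplied.

\subsection{Orientations}

Give $\Omega$ the product topology, in which $V$ is dense. A \defn{wall system} is a set $\cH$ of nonempty proper clopen subsets of $\Omega$, closed under complement, such that any two points of $V$ are separated by only finitely many members. Each member depends on a nonempty finite set of coordinates, its \defn{support}. Taking unions of supports, we use nonempty finite subsets of $\cH$ as labels.

An \defn{orientation} is a set $o\subseteq\cH$ containing exactly one of $A,\neg A$ for each $A\in\cH$. Orientations form a compact space, and each $\xi\in\Omega$ gives the orientation $o_\xi=\{A:\xi\in A\}$. Put $d(o,o')=|o\setminus o'|$, and call $o$ \defn{near} if $d(o,o_x)<\infty$ for some, equivalently all, $x\in V$. The \defn{median} of three orientations consists of the sets belonging to at least two of them.

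\begin{lemma}\label{lem:nearest}
If a closed set $Z$ of orientations contains a near one, then each near orientation $o$ has a nonempty finite set of nearest points in $Z$.
\end{lemma}

\begin{proof}
An accumulation point of infinitely many orientations at distance $r$ from $o$ is at distance less than $r$.
\end{proof}

Suppose that each $A\in\cH$ is given a nonempty finite set $Q(A)=Q(\neg A)$ of near orientations. Call an orientation $\zeta$ \defn{tame} if it is not near, and each of its members belongs to some near $o$ such that
\begin{equation}\label{eq:tame}
\zeta\cap o\subseteq\textstyle\bigcup Q(A)\quad\text{for all but finitely many }A\in\zeta\setminus o.
\end{equation}

\begin{lemma}\label{lem:ends}
From $Q$ and a set of one or two tame orientations, one can canonically construct a tree over $\emptyset$.
\end{lemma}

\begin{proof}
For tame $\zeta$ and near $o$, define a height by the finite sum
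\[
h^\zeta_o(A)=\sum_{B\in\zeta}\bigl(1_{\bigcup Q(A)}(B)-1_o(B)\bigr).
\]
Changing $o$ adds a constant. We claim that $h_o^\zeta\to+\infty$ along the infinite set $\zeta\setminus o$. We may assume that $o$ satisfies \eqref{eq:tame}, so that for all but finitely many $A$ no term is negative. Each $B\in\zeta\setminus o$ lies in some $o'$ satisfying \eqref{eq:tame}, so it contributes $1$ for all but finitely many $A$. This proves the claim.

Given a single $\zeta$, take the near orientations as vertices. Let $L(o)$ be the finite set of members of $\zeta\setminus o$ of least height, and obtain $o^+$ from $o$ by putting these in place of their complements. Join $o$ to $o^+$, label both $o$ and this edge by $L(o)$, and let $x$ point to $o_x$. The map $o\mapsto o^+$ has no periodic points, so the graph is acyclic. Two vertices differ only on sets of height at most some $s$. Each is carried in finitely many steps to its modification agreeing with $\zeta$ on all sets of height at most $s$, and these modifications coincide. So the graph is connected.

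Given $\zeta\ne\zeta'$, put $\beta(o,o')=\sum_{B\in\zeta\setminus\zeta'}(1_{o'}(B)-1_o(B))$ for near $o,o'$. This integer cocycle only changes sign when $\zeta,\zeta'$ are exchanged. The classes of the relation $\beta=0$, joined when $|\beta|=1$, form a path. By the claim, $\max(h_o^\zeta,h_o^{\zeta'})$ has a nonempty finite set of minimizers on $\zeta\sd\zeta'$. If $\beta(o,o')=0$, then both heights change by the same constant, so this set labels the class of $o$. Label each edge by the union of the labels of its ends, and let $x$ point to the class of $o_x$.
\end{proof}

\subsection{Finitely many crossings}

\begin{proposition}\label{prop:finite}
Let $N$ be a nonempty set of near orientations, closed under medians, and write $A_N=\{o\in N:A\in o\}$. Suppose that for each $A\in\cH$, the number $\kappa(A)$ of $B\in\cH$ such that $A_N$ and $B_N$ cross is finite. Then one can canonically construct a tree over $N$.
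\end{proposition}

\begin{proof}
\emph{Step 1: the graph.} Join distinct $u,v\in N$ if no third element of $N$ contains $u\cap v$. This is the usual median graph, and we need three of its properties.

(i) \emph{Any $u,v$ are joined by a path whose vertices all contain $u\cap v$.} This follows by induction on $d(u,v)$.

(ii) \emph{We have $|\delta A_N|\le2^{\kappa(A)}$.} If $uv$ is an edge, the median of $u,v$ and any third point is $u$ or $v$. So if $A\in u\setminus v$, then $u\setminus v=\{B:B_N=A_N\}$, and $u$ determines $v$. If $u'v'$ is another such edge and $B\in u\setminus u'$, it follows that $B\in v\setminus v'$, so $B_N$ crosses $A_N$. Hence $u$ is determined by its restriction to the sets crossing $A$.

(iii) \emph{A near orientation $\zeta$ in the closure of $N$ lies in $N$.} Take $u\in N$, then $v\in N$ containing $\zeta\setminus u$, then $v'\in N$ containing $(\zeta\setminus u)\cup(\zeta\setminus v)$. Their median is $\zeta$.

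By (iii) and Lemma \ref{lem:nearest}, the points of $N$ nearest to $o_x$ provide a pointer.

\emph{Step 2: reduction to bounded $\kappa$.} Let the $n$th partition of $N$ be given by agreement on $\{A:\kappa(A)\ge n\}$; the $0$th consists of singletons. Fix a part $P$ of the $(n+1)$st partition, and let $\cH'$ consist of the $A$ with $\kappa(A)=n$ that separate two points of $P$. Restriction identifies the set of $n$th parts inside $P$ with a median-closed set of near orientations of $\cH'$, with crossing numbers at most $n$. By substitution and limits, we may therefore assume that $\kappa\le n$ and that no $A_N$ is empty. Put $m=2^n$.

\emph{Step 3: thin sets.} For $P\subseteq N$ with $\delta P$ finite, let $\lambda(P)$ count the tight sets with at most $m$ boundary edges that cross $P$. Such a set and its complement each contain an edge of $\delta P$, so $\lambda(P)<\infty$ by (C2). Put $\|P\|=(|\delta P|,\lambda(P))\in\N^2$, ordered lexicographically. Call $P$ \defn{thin} if $|\delta P|\le m$ and $P$ is not in the Boolean algebra generated by the sets of smaller norm. By induction on the norm, every $A_N$ is a Boolean combination of thin sets. Thin sets are closed under complement. They are tight, because a disconnected set is a finite union of components with smaller boundary. So they form a discrete family.

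Suppose that thin sets $P,P'$ cross. For any two opposite corners $R,R'$,
\begin{equation}\label{eq:submod}
\|R\|+\|R'\|<\|P\|+\|P'\|.
\end{equation}
Indeed, boundary size is submodular. A set crossing a corner crosses $P$ or $P'$, and a set crossing both $R$ and $R'$ crosses both $P$ and $P'$. Finally, $P$ crosses $P'$ but no corner, which gives strictness. Now say $\|P\|\le\|P'\|$. By thinness, each of $P',\neg P'$ contains a corner of norm at least $\|P'\|$. By \eqref{eq:submod} these corners are not opposite, so we may assume that both lie in $P$. But $\neg P$ contains a corner of norm at least $\|P\|$, which is opposite to one of them. This contradicts \eqref{eq:submod}.

Thus (C1) gives a tree $S$, and $N$ embeds in $\Vx(S)$ since thin sets separate points. Label the edge corresponding to $P$ by the finite set $L(P)$ of all $A\in\cH$ separating the ends of some edge in $\delta P$.

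\emph{Step 4: the remaining vertices.} Let $t\in\Vx(S)\setminus N$. If $t$ has finite degree, label it by the union of the labels of its edges. Otherwise, the branches at $t$ meet $N$ in infinitely many disjoint nonempty sets $U_j$. Every thin set either contains or misses all but finitely many $U_j$, so the same holds for every $A_N$. The sets $A$ of the first kind form an orientation $\zeta$ in the closure of $N$.

Suppose that $\zeta$ is near, so that $\zeta\in N$. Take an edge of $S$ separating $t$ from $\zeta$, and let $P$ be the thin set on the side of $t$. For all but finitely many $j$, any $u\in U_j$ lies in $P$ and agrees with $\zeta$ on $L(P)$. The path (i) from $u$ to $\zeta$ then avoids $\delta P$, which is absurd.

Let $Q(A)$ be the set of endpoints of edges in $\delta A_N$. Let $u\in N$, $A\in\zeta\setminus u$ and $B\in\zeta\cap u$. Some $v\in N$ contains both $A$ and $B$, and the path (i) from $u$ to $v$ meets $\delta A_N$ while staying in $B_N$. So every $u\in N$ satisfies \eqref{eq:tame}, and $\zeta$ is tame. Substitute for each such $t$ the tree given by Lemma \ref{lem:ends}.
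\end{proof}

\section{Filtrations by corners}\label{sec:corner}

We now use the anchor to reduce Theorem \ref{thm:anchor} to the preceding section.

An \defn{edge} of $V$ is a pair $\{x,x\sd\{w\}\}$ with $x\in V$, and its \defn{level} is $|(x\sd a(w))\setminus\{w\}|$. Let $A\subseteq\Omega$ be a nonempty proper clopen set, with support $L$. It separates the ends of some edge. Let $\ell(A)$ be the least level of such an edge, and let $\partial A$ be the set of such edges of level $\ell(A)$. An edge in $\partial A$ has $w\in L$ and $x\sd a(w)\subseteq L$, since otherwise we could lower its level by changing coordinates outside $L$. Hence
\begin{equation}\label{eq:bound}
1\le|\partial A|\le|L|\,2^{|L|}.
\end{equation}
Let $\core(A)\subseteq V$ be the set of endpoints of edges in $\partial A$. The \defn{rank} of $A$ is $(\ell(A),-|\partial A|)$, ordered lexicographically. All these notions are unchanged by complementation. A pair $(A,B)$ of equal rank is \defn{reducing} if
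\[
A\cap\core(B)=\emptyset\quad\text{and}\quad\core(A)\not\subseteq B.
\]
If the ranks are equal and the first condition holds, then $(A,B)$ or $(A,\neg B)$ is reducing.

\begin{lemma}\label{lem:reduce}
\leavevmode
\begin{enumerate}
\item[(a)] If $(A,B)$ is reducing, then $A\cap B$ is empty or has greater rank than $A$.
\item[(b)] For $x,y\in V$, a wall system has only finitely many reducing pairs with $x\in A\cap B\not\ni y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider an edge of level at most $\ell(A)$ with exactly one end in $A\cap B$. It has an end in $A$, so it is not in $\partial B$. Hence it belongs to $\partial A$ and lies inside $B$. Since $\core(A)\not\subseteq B$, these edges form a proper subset of $\partial A$.

(b) If $y\notin A$, then $A$ separates $x$ from $y$, and $B$ separates $x$ from a point of $\core(A)$. If $y\notin B$, the same holds with $A,B$ exchanged. Either case leaves finitely many possibilities.
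\end{proof}

Let $\cP_0$ consist of the sets $\{\xi:w\in\xi\}$ and their complements. Given $\cP_n$, let $\cH_n$ be the set of its members of least rank. Let $\cP_{n+1}$ consist of $\cP_n\setminus\cH_n$, the nonempty intersections of reducing pairs from $\cH_n$, and the complements of these intersections. By induction and Lemma \ref{lem:reduce}(b), each $\cP_n$ is a wall system with supports of bounded size. So by \eqref{eq:bound} it has a least rank, unless it is empty.

The least ranks increase strictly, so $\min\{\ell(A):A\in\cP_n\}\to\infty$. Any two points of $V$ are joined by a finite path of edges, so for large $n$ they are not separated by $\cP_n$.

An \defn{$n$-block} is a class of points of $\Omega$ not separated by $\cP_n$. It is \defn{near} if only finitely many members of $\cP_n$ separate it from a given point of $V$. The near $0$-blocks are the points of $V$. Since $\cP_n$ and $\cH_n\cup\cP_{n+1}$ generate the same Boolean algebra, each $(n+1)$-block is divided by $\cH_n$ into $n$-blocks.

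\begin{lemma}\label{lem:block}
Let $D$ be a near $(n+1)$-block, let $x\in V$, and let $A,B$ range over $\cH_n$.
\begin{enumerate}
\item[(a)] If all corners of $A,B$ meet $D$, then $B$ separates two points of $\core(A)$.
\item[(b)] Fix $B$. For all but finitely many $A\not\ni x$, if $A\cap B$ meets $D$, then $\core(A)\subseteq B$.
\item[(c)] For all but finitely many $A\not\ni x$, every $B\ni x$ with $A\cap B\cap D\neq\emptyset$ meets $\core(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intersection of a reducing pair contains $D$ or misses it. If $\core(A)$ lies on one side of $B$, then some corner of $A,B$ is such an intersection. This proves (a).

Call a reducing pair exceptional if its intersection separates $x$ from $D$. There are finitely many such intersections, as $D$ is near. Each comes from finitely many pairs, by Lemma \ref{lem:reduce}(b). So there are finitely many exceptional pairs.

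For (b), all but finitely many $A\not\ni x$ miss $\core(B)$. If such an $A$ violates the conclusion, then $(A,B)$ is exceptional. For (c), suppose that $B$ misses $\core(A)$. Then $(B,A)$ or $(B,\neg A)$ is reducing. Both $B\cap A$ and $B\cap\neg A$ separate $x$ from any point of $A\cap B\cap D$, so this pair is exceptional.
\end{proof}

\begin{proposition}\label{prop:step}
For each near $(n+1)$-block $D$, one can canonically construct a tree over the set $Y$ of near $n$-blocks contained in $D$.
\end{proposition}

\begin{proof}
We work with orientations of $\cH_n$ and fix $x\in V$ for use in Lemma \ref{lem:block}. The $n$-blocks in $D$ correspond to the points of the closed set $Z=\{o_\xi:\xi\in D\}$, and $Y$ corresponds to its near points. Let $N\supseteq Y$ be the set of near orientations $o$ such that $A\cap B$ meets $D$ for all $A,B\in o$. This intersection condition is preserved by medians.

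\emph{Case 1: $N\ne\emptyset$.} By Lemma \ref{lem:block}(a), Proposition \ref{prop:finite} gives a tree over $N$. It remains to label each $o\in N\setminus Y$. If $Y\ne\emptyset$, use the sets on which $o$ differs from at least one of its nearest points in $Z$ (Lemma \ref{lem:nearest}).

If $Y=\emptyset$, consider the sets $A\notin o$ that meet $D$; there are some, since $o\notin Z$. Use those for which $\min_{y\in\core(A)}d(o,o_y)$ takes its least value $r$. We must show that they are finite in number. If not, choose for each a minimizing point $y_A$ and a point $\xi_A\in A\cap D$, and let $\xi\in D$ be the limit of the $\xi_A$ along a nonprincipal ultrafilter. For each $B\in o_\xi$, Lemma \ref{lem:block}(b) gives $y_A\in B$ for ultrafilter-many $A$. So at most $r$ members of $o_\xi$ lie outside $o$. Then $o_\xi\in Y$, a contradiction.

\emph{Case 2: $N=\emptyset$.} Then $Y=\emptyset$. For distinct $\zeta,\zeta'\in Z$, take $B\in\zeta\setminus\zeta'$. Lemma \ref{lem:block}(b), applied to $B$ and to $\neg B$, shows that $(\zeta\cap\zeta')\setminus o_x$ is finite. Thus the median of three distinct points of $Z$ would be near, and would lie in $N$. So $|Z|\le2$. Put $Q(A)=\{o_y:y\in\core(A)\}$. By Lemma \ref{lem:block}(c), every $o_y$ with $y\in V$ satisfies \eqref{eq:tame} for every $\zeta\in Z$. Hence the points of $Z$ are tame, and Lemma \ref{lem:ends} applies.
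\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anchor}]
Start with one-point trees. Proposition \ref{prop:step} and substitution give, by induction on $n$, a tree over $D\cap V$ for every near $n$-block $D$. The limit along the blocks meeting $V$ is a tree over $V$, with the inclusion as pointer.

The construction makes no choices, so it is functorial. For Borelness, let $W$ be countable; then $V$ and the clopen algebra are countable. Each object in the construction has a finite code.
\begin{itemize}
\item A near orientation or near block is coded by a point of $V$ and the finite list of sets separating it from that point.
\item A nonempty proper subset of $N$ with finite boundary is coded by its outgoing edges.
\item A non-near orientation is used only in Step 4 of Proposition \ref{prop:finite}, where it is coded by $t$, and in Case 2 above. There it is coded by $D$ and, if $|Z|=2$, a set distinguishing it from the other point.
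\item Vertices and edges of the trees are coded by finite tuples of earlier codes.
\end{itemize}
By compactness, a family of clopen sets has nonempty intersection if and only if each finite subintersection meets $V$. This handles the conditions that a code defines a block, that a clopen set meets a block, and that an orientation lies in $Z$. All other conditions, including equality of codes, quantify only over countable sets. So the construction is Borel by the Lusin--Novikov theorem \cite[18.10]{Kec}.
\end{proof}

The resulting tree has a canonical retraction $r:\Vx(S)\to V$, sending a vertex with label $L$ to $a(L)$.

\section{Merging compact families of trees}\label{sec:compact}

\begin{theorem}\label{thm:merge}
Let $\cT$ be a nonempty set of trees on a nonempty set $C$. Suppose that any two points are joined by only finitely many paths that are geodesics in members of $\cT$. Then one can canonically construct a tree $S$ with $C\subseteq\Vx(S)$, together with a map from $\Vx(S)$ to the nonempty finite subsets of $C$.
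\end{theorem}

\begin{proof}
Let $e$ be an oriented edge of some member of $\cT$. Call $x,y$ $e$-equivalent if they lie on the same side of $e$ in every member containing $e$. Let $W$ be the set of pairs $(e,P)$, where $P$ is an $e$-class, and put $\hat x=\{(e,P):x\in P\}$. The sets $\hat x$ are distinct, and by hypothesis they lie in one almost equality class $V$. Anchor $((u,v),P)$ at $\hat u$, and let $S$ be given by Theorem \ref{thm:anchor}. In view of the retraction $r$, it suffices to assign a nonempty finite subset of $C$ to each $z\in V$.

For $T\in\cT$ and $w=((u,v),P)$, put $b_T(w)=\delta_v-\delta_u$ if $(u,v)$ is an edge of $T$ with $P$ on the side of $v$, and $b_T(w)=0$ otherwise. Summing along a geodesic, with each edge counted in both orientations, gives $\sum_w(1_{\hat y}-1_{\hat x})(w)\,b_T(w)=2(\delta_y-\delta_x)$. Hence the function
\[
m_T(z)=2\delta_x+\sum_w(1_z-1_{\hat x})(w)\,b_T(w)
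\]
on $C$ does not depend on $x$. Its values sum to $2$. Its support lies in a finite set independent of $T$, consisting of $x$ and the ends of the edges occurring in $z\sd\hat x$. Assign to $z$ the union over $T$ of these supports.
\end{proof}

Additional vertices cannot be avoided: the three paths on a three-point set form a symmetric family, but no tree on that set is symmetric.

\begin{theorem}\label{thm:compact}
Under the hypotheses of Theorem \ref{intro:compact}, $E$ is Borel treeable.
\end{theorem}

\begin{proof}
Let $\cT_C$ be the set of all trees on $C$ with geodesics bounded by $J$. It is a nonempty compact subset of $2^{C\times C}$. The preceding proof consults $\cT_C$ only to ask whether it meets various clopen sets, and these conditions are Borel \cite[28.8]{Kec}. So Theorem \ref{thm:merge} yields an $E$-tree. Taking least elements in a Borel linear order on $X$ gives maps $\Vx(S_C)\to C$ and $\Ed(S_C)\to C$. Apply Lemma \ref{lem:treeing}.
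\end{proof}

\section{Merging integrable families of trees}\label{sec:integrable}

Let $\nu$ be an integrable random treeing of $E$, with expected distance $\bar d$, and let $\mu$ be a Borel probability measure on $X$. Replacing $\mu$ by a positive combination of its translates, we assume that it is quasi-invariant. The pairs $(x,T)$, with $T$ distributed according to $\nu_{[x]}$, carry a lift of $E$ that again satisfies \eqref{eq:mtp}. Statements involving $T$ refer to this space or to its Maharam extension.

\subsection{Capacities}

By the Lusin--Novikov theorem, there is a Borel function $\omega:E\to(0,1]$ with
\[
\sum_{y}\omega(x,y)\bigl(1+\bar d(x,y)\bigr)\le1\quad\text{for all }x.
\]
For $A\subseteq[x]_E$, put $\nabla A(y,y')=1_A(y')-1_A(y)$, and define the \defn{capacity}
\[
c_x(A)=\sum_{y,y'}\omega(y,y')\,\rho(y,x)\,|\nabla A(y,y')|.
\]
Since $c_y=\rho(x,y)c_x$, finiteness of the capacity does not depend on $x$, and the ratio $c_x(A)/t$ depends only on the $E^*$-class of $(x,t)$.

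For each rational $q>0$, the sets with $c_x(A)\le q$ form a nonempty compact subset of $2^{[x]_E}$. Choose a dense sequence in it, depending on $x$ in a Borel way \cite[12.13, 28.8]{Kec}. List all these sequences together as $A_k(x)$, $k\in\N$. For each $k$, the function $c_x(A_k(x))$ is bounded.

A \defn{selection} is a Borel set $\cA\subseteq X\times\N$. Its \defn{members} in a class $C$ are the sets $A_k(x)$ with $x\in C$ and $(x,k)\in\cA$, counted with multiplicity. Its \defn{weight} is
\[
\|\cA\|:=\int\sum_{k:(x,k)\in\cA}c_x(A_k(x))\,d\mu(x)
=\int\sum_y\omega(x,y)\,\#\{\text{members separating }x,y\}\,d\mu(x),
\]
where the equality is \eqref{eq:mtp}. Thus \emph{a selection of finite weight is discrete on almost every class.}

For an oriented edge $e$ of $T$, let $H_e$ be the side containing its terminus. The same computation gives
\begin{equation}\label{eq:treeweight}
\iint\sum_{e\text{ starting at }x}c_x(H_e)\,d\nu_{[x]}(T)\,d\mu(x)=2\int\sum_y\omega(x,y)\bar d(x,y)\,d\mu(x)\le2.
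\end{equation}
In particular, almost surely every $H_e$ has finite capacity.

\subsection{Chains and dimension}

For $(x,t)\in X^*$ and $n\geq1$, let
\[
G_n(x,t)=\{(y,y')\in[x]_E^2:\ \omega(y,y')\ge1/n,\ \ 1/n\le t\rho(x,y)\le n\}.
\]
This set depends only on the $E^*$-class of $(x,t)$. Counting each pair at its first point, $G_n$ has $\mu^*$-measure at most $n^2$. Moreover,
\begin{equation}\label{eq:few}
A\text{ separates at most }n^2c_x(A)/t\text{ pairs in }G_n(x,t).
\end{equation}

A \defn{chain} on $[x]_E$ is an element of $\bigcup_n\ell^2(G_n(x,t))$; this union does not depend on $t$. By \eqref{eq:few}, $\langle z,\nabla A\rangle$ is a finite sum for every chain $z$ and every $A$ of finite capacity. Say that $A$ \defn{kills} $z$ if this sum vanishes. Pointwise convergence of sets of bounded capacity implies weak convergence of their gradients in each $\ell^2(G_n(x,t))$. Hence, for $0<s\le\infty$:
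\begin{equation}\label{eq:dense}
\text{if every $A_k(x)$ with $c_x(A_k(x))<s$ kills $z$, then so does every $A$ with $c_x(A)<s$.}
\end{equation}

For a Borel field of closed subspaces $L(x,t)\subseteq\ell^2(G_n(x,t))$, constant on $E^*$-classes and with orthogonal projections $\Pi_{x,t}$, put
\[
\dim L=\int\sum_{y:(x,y)\in G_n(x,t)}\|\Pi_{x,t}\delta_{(x,y)}\|^2\,d\mu^*(x,t).
\]
This is the von Neumann dimension; see \cite{Gab}. It is finite, and it is unchanged by increasing $n$ or by adjoining the random tree. It has the following standard properties.
\begin{itemize}
\item[(D1)] It is additive on orthogonal sums, and vanishes only on fields that are zero almost everywhere.
\item[(D2)] $\dim\overline{L+L'}+\dim(L\cap L')=\dim L+\dim L'$.
\item[(D3)] If $f(\xi)$ vectors are attached to each point $\xi$ in a Borel way, then their classwise closed span has dimension at most $\int f$.
\end{itemize}

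Let $Z_n\subseteq\ell^2(G_n)$ be the field of chains killed by all sets of finite capacity. Let $K_n(\cA)\supseteq Z_n$ be the field whose fiber at $(x,t)$ consists of the chains in $\ell^2(G_n(x,t))$ killed by all members of $\cA$ and by all $A$ with $c_x(A)<t$. Both fields are Borel by \eqref{eq:dense}. The next lemma turns the random tree into an estimate that does not mention it.

\begin{lemma}\label{lem:codim}
For every $n$, we have $\dim K_n(\emptyset)-\dim Z_n\le2$.
\end{lemma}

\begin{proof}
Let $Z^T_n\supseteq Z_n$ be the field of chains in $\ell^2(G_n)$ killed by all the $H_e$. We first show that $Z^T_n=Z_n$ almost surely.

Fix $k$. For $g\in G_n$ and $u$ in the same class, let $m(g,u)$ count the edges on the $T$-geodesic of $g$ whose ends are separated by $A_k(u)$. The selection $X\times\{k\}$ has finite weight, so $\sum_um(g,u)<\infty$ almost surely. Let $G^M$ be the set of $g\in G_n$ for which this sum is at most $M$. Since $G_n$ has finite measure, mass transport gives $\sum_{g\in G^M}m(g,u)<\infty$ for all $u$ in almost every class.

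For any $A$ we have $\nabla A(g)=\frac12\sum_e\nabla A(e)\nabla H_e(g)$, where $e$ ranges over the oriented edges of $T$. Take $A=A_k(u)$ and $z\in Z^T_n\cap\ell^2(G^M)$. The resulting double sum over $g$ and $e$ has finitely many nonzero terms, so
\[
\langle z,\nabla A\rangle=\tfrac12\sum_e\nabla A(e)\langle z,\nabla H_e\rangle=0.
\]
By (D2), the codimension of $Z^T_n\cap\ell^2(G^M)$ in $Z^T_n$ is at most the measure of $G_n\setminus G^M$, which tends to $0$. So these subspaces have dense union, and $A_k(u)$ kills all of $Z^T_n$. As $k$ was arbitrary, \eqref{eq:dense} gives $Z^T_n=Z_n$.

Now let $L$ be the closed span in $\ell^2(G_n(x,t))$ of the $\nabla H_e$ with $c_x(H_e)\ge t$. Attach each of these vectors to the origin of $e$. Integrating first over $t$, we get $\dim L\le2$ from (D3) and \eqref{eq:treeweight}. The remaining $H_e$ kill $K_n(\emptyset)$, so $K_n(\emptyset)\cap L^\perp\subseteq Z^T_n=Z_n$. Apply (D2).
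\end{proof}

\subsection{Selecting cuts}

\begin{proposition}\label{prop:select}
There is a selection $\cA$ of finite weight such that, on almost every class, each chain killed by the members of $\cA$ is killed by every set of finite capacity.
\end{proposition}

\begin{proof}
For $\cA\subseteq\cA'$, the subspaces $K_n(\cA)$ and $K_{n+1}(\cA')$ of $K_{n+1}(\cA)$ intersect in $K_n(\cA')$. By (D2), the difference $\dim K_n(\cA)-\dim K_n(\cA')$ is therefore nondecreasing in $n$. Put
\[
\Psi(\cA)=\lim_n\bigl(\dim K_n(\emptyset)-\dim K_n(\cA)\bigr).
\]
Then $\Psi\le2$ by Lemma \ref{lem:codim}, and for every $n$,
\begin{equation}\label{eq:gain}
\Psi(\cA')-\Psi(\cA)\ge\dim K_n(\cA)-\dim K_n(\cA').
\end{equation}

Call $\cA$ \defn{efficient} if $\|\cA\|\le8\Psi(\cA)$. The empty selection is efficient, countable increasing unions of efficient selections are efficient, and efficient selections have weight at most $16$. By exhaustion, there is an efficient $\cA$ with no efficient extension of larger weight. We show that it has the required property.

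Suppose not. Then for a non-null set of $x$, some chain $z$ on $[x]_E$ is killed by $\cA$ but not by every $A_k(x)$. Let $s$ be the infimum of $c_x(A_k(x))$ over those $A_k(x)$ that do not kill $z$. By \eqref{eq:few} we have $s>0$, so one of them has capacity at most $2s$. By \eqref{eq:dense}, $z\in\bigcup_nK_n(\cA)(x,t)$ for every $t\le s$. We can therefore fix $k$ and a non-null Borel set $B$ such that, writing $c(x)=c_x(A_k(x))>0$,
\[
A_k(x)\text{ does not kill }\textstyle\bigcup_nK_n(\cA)(x,t)\qquad\text{for }x\in B\text{ and }t\le c(x)/2.
\]
In particular, $B\times\{k\}$ is disjoint from $\cA$.

Let $v^n_{x,t}$ be the projection of $\nabla A_k(x)|_{G_n(x,t)}$ to $K_n(\cA)(x,t)$. For $x\in B$ and $t\le c(x)/2$, it is nonzero for all large $n$. Put $F_m(x)=\{\gamma_0x,\dots,\gamma_mx\}$. Shrinking $B$ to a non-null subset, we can fix $n$ and $m$ with the following property. For each $x\in B$, the set $I_x$ of those $t$ for which $v^n_{x,t}$ is nonzero and has at least half of its squared norm on $F_m(x)^2$ has measure at least $c(x)/4$. Each $F_m(x)$ meets boundedly many others. So, using a Borel coloring, we may shrink $B$ again to make the sets $F_m(x)$, $x\in B$, pairwise disjoint.

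Let $\cA'=\cA\cup(B\times\{k\})$, and let $\Pi$ be the projection onto $K_n(\cA)\ominus K_n(\cA')$. For $x\in B$ this space contains $v^n_{x,t}$. Hence for $t\in I_x$,
\[
\sum_{g\in G_n(x,t)\cap F_m(x)^2}\|\Pi_{x,t}\delta_g\|^2\ge\tfrac12.
\]
By disjointness and mass transport on $X^*$,
\[
\dim K_n(\cA)-\dim K_n(\cA')\ge\frac12\int_B\frac{c(x)}4\,d\mu(x)=\frac{\|\cA'\|-\|\cA\|}8.
\]
By \eqref{eq:gain}, $\cA'$ is efficient. It has larger weight than $\cA$, a contradiction.
\end{proof}

\subsection{Stabilizers}

Fix such an $\cA$, and discard an invariant null set so that it is discrete and has the stated property on every class. For a class $C$, put $W_C=\cA\cap(C\times\N)$ and $\hat y=\{(x,k)\in W_C:y\in A_k(x)\}$. The sets $\hat y$, $y\in C$, lie in one almost equality class $V_C$. Anchor $(x,k)$ at $\hat x$.

\begin{lemma}\label{lem:stab}
Let $Y\subseteq X$ be Borel, and let $R\subseteq E|_Y$ be a Borel equivalence relation on $Y$. Suppose that $y\mapsto v(y)\in V_{[y]}$ is Borel and constant on $R$-classes, with $|\hat y\sd v(y)|$ bounded. Then $R$ is hyperfinite off a null set.
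\end{lemma}

\begin{proof}
Suppose not. On $Y\times[1/n,n]$, join distinct $R^*$-related points over $y,y'$ when $\omega(y,y')$ and $\omega(y',y)$ are both at least $1/n$. This graph has degree at most $n$, and its edges lie in $G_n$. By (M1), it is not hyperfinite for some $n$. Take $U$ and $\varepsilon$ as in (M2). Let $Q$ range over the components of the graph induced on $U$, all of which are infinite. Say that a set \defn{splits} $Q$ if both it and its complement meet $Q$ in infinite sets.

Almost surely, no member of $\cA$ splits $Q$. Indeed, let each point $y$ of $U$ send a unit of mass to $x$ for each $(x,k)\in\hat y\sd v(y)$. The total mass is finite. So in almost every $E^*$-class, each $(x,k)$ lies in $\hat y\sd v(y)$ for only finitely many $y\in U$. Since $v$ is constant on $Q$, the claim follows.

Consequently, no set $H$ of finite capacity splits $Q$. By Cheeger's inequality, the gradient from $\ell^2(Q)$ to the $\ell^2$ space on the oriented edges of $Q$ has closed range. This range contains the restricted gradient of every set that does not split $Q$. If $H$ splits $Q$, then no translate of $1_H$ by a constant lies in $\ell^2(Q)$, so the range does not contain $\nabla H$. Some vector orthogonal to the range is then a chain killed by $\cA$ but not by $H$, contrary to Proposition \ref{prop:select}.

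Now adjoin the random tree $T$. Almost surely no $H_e$ splits $Q$, so we may orient each edge of $T$ toward the side containing all but finitely many points of $Q$. Each vertex has at most one outgoing edge. If some vertex has none, it is unique; let every point of $Q$ send it a unit of mass. It receives infinite mass while $U$ has finite measure, so this case is null.

Thus almost surely all edges point toward one end. The traces on $Q$ of the sides facing away from that end are finite, any two are nested or disjoint, and any two points of $Q$ lie in a common one. Call two points of $Q$ $j$-equivalent if they are equal or lie in a common trace of size at most $j$. These finite equivalence relations increase to the connectedness relation on $U$. So the measure of the oriented edges joining $j$-inequivalent points tends to $0$. But by (M2) and mass transport, it is at least $\varepsilon\mu^*(U)$, a contradiction.
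\end{proof}

\begin{theorem}\label{thm:integrable}
If $E$ has an integrable random treeing, then for every Borel probability measure $\mu$, it is treeable on an invariant $\mu$-conull Borel set.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:anchor} to each $(W_C,V_C)$, obtaining an $E$-tree $S$ with retractions $r:\Vx(S_C)\to V_C$. Send $y\in C$ to the vertex $\hat y$. Send each edge to the least point of $C$ occurring in its label, with respect to a Borel linear order. We are now in the setting of Lemma \ref{lem:treeing}.

For $x'\in X'$, let $v(x')$ be the image under $r$ of the vertex at which $x'$ sits. Partition $X'$ into countably many Borel pieces, on each of which $p$ is injective and $|\widehat{p(x')}\sd v(x')|$ is bounded. Identifying a piece with its image in $X$, Lemma \ref{lem:stab} shows that $R_S$ is hyperfinite on it, off a null set. Discard the $E$-saturations of these null sets. Then $R_S$ is hyperfinite on the saturation of each piece, hence everywhere. By Lemma \ref{lem:treeing}, $E$ is treeable.
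\end{proof}

\section{Some consequences}

\subsection{Factors of treeable actions}

\begin{corollary}
Let $(\tilde X,\tilde\mu)\to(X,\mu)$ be a factor map of free probability-measure-preserving actions of a countable group $\Gamma$. Suppose that the orbit relation on $\tilde X$ has a treeing $T$ such that, for each $\gamma\in\Gamma$, the function $d_T(\tilde x,\gamma\tilde x)$ has almost everywhere finite conditional expectation over $X$. Then the orbit relation on $X$ is treeable almost everywhere.
\end{corollary}

\begin{proof}
Each $\tilde x$ over $x$ induces a tree on the orbit of $x$. The disintegration of $\tilde\mu$ is equivariant, so it pushes forward to an integrable random treeing on an invariant conull set. Apply Theorem \ref{thm:integrable}.
\end{proof}

For finite-to-one factor maps, the condition on expectations is automatic.

\subsection{Finite index extensions of splittings}

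In the next statement, a Borel choice of maps means a Borel family of maps between the fibers over $x$ and $y$, for $(x,y)\in E$, that is equivariant under $F\times F$.

\begin{theorem}\label{thm:split}
Let $F\subseteq E$ have finite index. An oriented $F$-tree $T$ is equivalent to the restriction of an oriented $E$-tree $S$ if and only if there is a Borel choice of maps $\Vx(T_A)\to\Vx(T_B)$, for all $F$-classes $A,B$ in a common $E$-class. In that case, one can label each edge of $S_C$ by a nonempty finite set of edges of the trees $T_A$, $A\subseteq C$.
\end{theorem}

\begin{proof}
If $S$ exists, compose $\Vx(T_A)\to\Vx(S_C)\to\Vx(T_B)$.

Conversely, let $W_C=\bigsqcup_{A\subseteq C}\Ed(T_A)$. Identify a point $(v_A)$ of $\prod_{A\subseteq C}\Vx(T_A)$ with the set of edges that point toward the coordinate in their own tree. As the index is finite, these sets lie in one almost equality class $V_C$. The given maps send each $\Vx(T_A)$ into the product, hence into $V_C$. Anchor each edge at the image of its origin. Theorem \ref{thm:anchor} gives an $E$-tree $S$, which we orient by subdividing, and maps $\Vx(T_A)\to V_C\subseteq\Vx(S_C)\to V_C$.

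It remains to map $V_C$ to $\Vx(T_A)$. For $z\in V_C$ and $v\in\Vx(T_A)$, consider
\[
\delta_v+\sum_{e\in\Ed(T_A)}\bigl(1_z(e)-1_{\{e\text{ points toward }v\}}\bigr)(\delta_{e^+}-\delta_{e^-}),
\]
where $e^-$ and $e^+$ are the origin and terminus of $e$. This function is independent of $v$, has finite support, and has sum $1$. Send $z$ to the center of the subtree spanned by its support, or to the origin of that center if it is an edge.
\end{proof}

\subsection{A remaining question}

The proof of Theorem \ref{thm:integrable} uses $\mu$ both to select the cuts and to treat the stabilizers. It does not answer the following.

\begin{question}\label{q:borel}
Is every countable Borel equivalence relation with an integrable random treeing Borel treeable?
\end{question}

\end{document}
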